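# Critical percolation on heavy-tailed graphs with given degrees: quenched metric limits for all exponents $2<\tau<4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi, Dhara, van der Hofstad and Sen found the Gromov-weak limit of the critical percolation clusters of a uniform graph with given degrees, for exponents $\tau\in(3,4)$ and after averaging over the graph. We prove a limit theorem for every $\tau\in(2,4)$, and for the conditional law given the graph. Distances have order $\log n$ when $\tau=3$ and $(\log n)^3$ when $\tau<3$. The limiting distances are always those of the heavy-tailed rank-one class, but for $\tau<3$ the parameters are random and the measure is atomic. The main new tool is a total variation bound for the star–mesh transformation of a random graph.

## 1. Introduction

Keep each edge of a large sparse network with probability $p$. As $p$ grows, the largest clusters merge within a narrow critical window. Their geometry in this window is expected to depend on the network only through its degrees, and chiefly through the exponent $\tau$ in the tail $\mathbb P(D>x)\approx x^{-(\tau-1)}$.

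For Erdős–Rényi graphs, the limits of the cluster sizes are due to Aldous [4], and the metric limits to Addario-Berry, Broutin and Goldschmidt [1]. For heavy-tailed rank-one graphs, the corresponding results are due to Aldous and Limic [5] and to Bhamidi, van der Hofstad and Sen [9]. Bhamidi, Dhara, van der Hofstad and Sen [7] showed that the spaces of [9] also describe percolation on configuration models and uniform simple graphs with $\tau\in(3,4)$.

That theorem has two restrictions. It requires finite variance, because uniform graphs are reached by conditioning the configuration model to be simple. It also averages over the network, so it does not describe repeated percolation experiments on one network. This paper removes both restrictions.

▷ **The whole heavy-tailed range.** We obtain the metric limit for uniform simple graphs with any $\tau\in(2,4)$, and express it through the objects of [9].

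▷ **Percolation on a fixed graph.** Throughout this range, convergence holds conditionally on the graph. For $\tau\in(3,4)$ this needs no assumption beyond those of [7].

▷ **Universality theorem.** For independent edges, the limiting distances between hubs are determined by the Green function of the matrix of edge intensities, under one upper bound on that function. The matrix need not have rank one.

### 1.1. Organization of the paper

Section 2 states the results and Section 3 discusses them. Section 4 contains definitions, and Section 5 proves the universality theorem. Section 6 computes the Green function for $\tau<3$. Section 7 compares the uniform graph with a graph with independent edges. Section 8 completes the proofs.

## 2. Critical percolation on graphs with given degrees

### 2.1. Metric structure of the critical components

Let $d_1\ge\dots\ge d_n$ be a graphical sequence. Write $\mathrm{UM}_n(\boldsymbol d)$ for a uniform simple graph on $[n]$ with these degrees, and $\mathrm{CM}_n(\boldsymbol d)$ for the multigraph obtained by matching half-edges uniformly. Put
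$$\alpha=\frac1{\tau-1},\qquad \ell=\ell_n=\sum_i d_i,\qquad \nu_n=\frac1\ell\sum_i d_i(d_i-1).$$

**Assumption 1.** We have $\ell_n/n\to\mu$, and $n^{-\alpha}d_i\to\theta_i$ for each $i$. In addition:

(i) If $\tau\in(3,4)$, then $\boldsymbol\theta\in\ell^3\setminus\ell^2$ and $\lim_K\limsup_n n^{-3\alpha}\sum_{i>K}d_i^3=0$. The empirical degree distribution converges, with its first two moments, to a law on the positive integers, and $\lim\nu_n>1$.

(ii) If $\tau\in(2,3]$, then $d_n\ge1$, and for some $c_F,C,\varepsilon>0$ and all $i\le n$,
$$\big|(i/n)^\alpha d_i-c_F\big|\le C\big(i^{-\varepsilon}+(i/n)^\varepsilon\big).$$

Part (i) is the assumption of [7]. Part (ii) covers the quantiles of a positive integer law with tail $(c_F/x)^{\tau-1}(1+O(x^{-\varepsilon'}))$. It also covers i.i.d. samples from that law, almost surely in the usual coupling of order statistics through exponential sums.

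For $\tau<3$, let
$$m=n\,(c_F^2/\ell)^{1/(2\alpha)}\asymp n^{(3-\tau)/2},\qquad \sigma=\frac{\pi}{\alpha\sin(\pi/2\alpha)}.$$
Fix $\lambda\in\mathbb R$. The retention probability $p$, the distance scale $a_n$ and the size scale $b_n$ are as follows.

| $\tau$ | $p$ | $a_n$ | $b_n$ |
|---|---|---|---|
| $(3,4)$ | $\frac1{\nu_n}+\frac{\lambda+o(1)}{a_n}$ | $n^{1-2\alpha}$ | $n^{1-\alpha}$ |
| $3$ | $\frac1{\nu_n}\big(1+\frac{\lambda+o(1)}{a_n}\big)$ | $\nu_n\asymp\log n$ | $\sqrt{\ell}$ |
| $(2,3)$ | $\frac1{\sigma m}\big(1+\frac{\pi^2\sigma^2}{8\log^2m}+\frac{\lambda+o(1)}{a_n}\big)$ | $\log^3m$ | $pn^\alpha$ |

Let $G_n(p)$ denote percolation on a random graph $G_n$. Let $\mathscr C_{(i)}$ be its $i$-th largest component, with graph distance and uniform probability measure. Multiplying a space by a number rescales its metric. Let $\mathscr S_*$ be the space of metric probability spaces with the Gromov-weak topology.

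We call $X$ the *quenched limit* of $X_n$ if $\mathbb E[F(X_n)\mid G_n]\to\mathbb EF(X)$ in probability for every bounded continuous $F$. This implies convergence in distribution.

**Theorem 2.1.** *Let $\tau\in(2,4)$, let Assumption 1 hold, and let $G_n=\mathrm{UM}_n(\boldsymbol d)$. Then $(a_n^{-1}\mathscr C_{(i)})_{i\ge1}$ has a quenched limit $(\mathscr M_i(\lambda))_{i\geq1}$ in $\mathscr S_*^{\mathbb N}$, and $(b_n^{-1}|\mathscr C_{(i)}|)_{i\ge1}$ has a quenched limit in $(0,\infty)^{\mathbb N}$. For $\tau\in(3,4)$ the same holds for $G_n=\mathrm{CM}_n(\boldsymbol d)$.*

Section 4.3 recalls the spaces $M_i^{c}(\lambda)$ of [9] and defines the associated array $\mathsf D^{c,\lambda}$ of distances between hubs.

**Theorem 2.2.** *The limits in Theorem 2.1 are the following.*

*(a) For $\tau\in(3,4)$ they are those of [7].*

*(b) For $\tau=3$ they are the spaces $M_i^{\boldsymbol\theta/\sqrt\mu}(\lambda)$.*

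*(c) For $\tau\in(2,3)$ they are built from a random map $\iota:\mathbb N\to\mathbb N$, a random nonnegative sequence $\Theta\in\ell^3\setminus\ell^2$ with support $\iota(\mathbb N)$, and a real random variable $\beta$. The joint law of these does not depend on $\lambda$. Given them, let*
$$\mathsf D_\lambda(x,y)=\mathsf D^{\Theta,\lambda+\beta}(\iota(x),\iota(y)),\qquad x,y\in\mathbb N.\tag{2.1}$$
*Split $\mathbb N$ into classes of points at finite distance, and give $x$ the mass $\theta_x$. The class masses are almost surely finite and distinct, and in decreasing order they are the limits of the sizes. The space $\mathscr M_i(\lambda)$ is the $i$-th class with normalized mass, after identifying points at distance zero and completing. It is almost surely infinite.*

By Lemma 5.3, any two fixed hubs in (c) are connected with probability tending to one as $\lambda\to+\infty$. As $\lambda\to-\infty$, only the connections with $\iota(x)=\iota(y)$ survive. So the table gives the true width of the window.

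### 2.2. Overview of the proof

*Finite variance.* We bound the variance of a conditional expectation by the expected number of edges that are relevant to two independent percolations of the same graph.

*Infinite variance.* We embed $G_n(p)$ in a graph with independent edges. Both graphs have asymptotically the same expected number of paths between hubs, so with high probability (whp) they have the same paths. For $\tau=3$ this leads to a rank-one graph.

*The case $\tau<3$.* Here the intensity matrix is far from rank one. In logarithmic coordinates it describes a random walk on an interval of length about $2\log m$. We compute its Green function and apply the universality theorem.

## 3. Discussion

*Earlier work.* The convergence in [7] was strengthened to the Gromov–Hausdorff–Prokhorov topology in [8], under an extra tail condition. Conchon-Kerjan and Goldschmidt [11] treat i.i.d. degrees with finite variance, and Broutin, Duquesne and Wang [10] treat general rank-one graphs. All these results average over the edges of the graph.

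For $\tau\in(2,3)$, cluster sizes in the configuration model were found in [12]. Multiple edges make the critical probability of that model much smaller than ours.

The closest work for simple graphs is by Bhamidi, Dhara and van der Hofstad [6]. They study cluster sizes in models with independent edges, on both sides of a threshold of order $n^{-(3-\tau)/2}$. They list uniform graphs, distances, and behavior at the threshold as open problems. Our constant $\sigma$ is the norm of the kernel $1/(1+(uv)^\alpha)$ on $L^2(0,\infty)$. The closed formula for the threshold in the arXiv version of [6] gives a different number, and we use no result of that paper.

The kernel $Q$ of Section 6 is of the type studied by Durrett and Kesten [15], and it appears in [6]. Logarithmic windows for related growing graphs appear in [19].

*Borrowed ideas.* Section 5 combines the star–mesh transformation of electrical networks, Lindeberg's replacement method, and tree-graph bounds [3]. The switching in Lemma 7.1 is from [16, 17]. Bounding a quenched variance by squared influences follows an idea used in [2] for Voronoi percolation.

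*Scope.* For $\tau\in(3,4)$, the averaged theorem of [7] for the configuration model is an input. For $\tau\le3$ we need the rate in Assumption 1(ii). We do not obtain an explicit law for $(\iota,\Theta,\beta)$, and we make no claim about diameters.

## 4. Convergence of metric spaces, discrete structures and limit objects

Constants never depend on $n$, which is always taken large.

### 4.1. Gromov-weak topology and sampling

The *mass* of a component of $G_n(p)$ is its size divided by $b_n$. Fix $k,l\ge2$. A *test function* $\Phi$ is of one of two kinds:

- a bounded Lipschitz function of the $k$ largest masses;
- the mean of a bounded continuous function of the rescaled distance matrices of $l$ independent points from each of the $k$ largest components.

Test functions determine convergence in distribution [21]. They also determine quenched convergence. Indeed, if their conditional means converge in probability, then two independent percolations of $G_n$ converge jointly to independent copies of the limit.

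Mark each vertex independently with probability $s/b_n$. In a graph with vertex masses $\mathsf x_v$, put instead a Poisson number of marks with mean $(s+o(1))\mathsf x_v$ on $v$. Let $N_C$ be the number of marks in the component $C$.

Define $\Phi_s$ like $\Phi$, but rank components by $N_C$, use $N_C/s$ as the mass, and sample without replacement from the marks. Ties are averaged over. Set $\Phi_s=0$ if fewer than $k$ components have at least $l$ marks. Then $\Phi_s$ depends only on the distances between marks.

**Lemma 4.1.** *Suppose the sums of squared masses are tight. Then $\sup_C|N_C/s-\mathrm{mass}(C)|\to0$ in probability as $n\to\infty$ and then $s\to\infty$. If the ranked masses also converge in law to a strictly decreasing sequence, then*
$$\lim_{s\to\infty}\limsup_{n\to\infty}\mathbb E\big|\mathbb E[\Phi_s\mid\text{unmarked graph}]-\Phi\big|=0.$$

*Proof.* Suppose the sum of squared masses is at most $B$. At most $B/u^2$ components have mass at least $u$, and Chebyshev's inequality applies to each. For the others, third factorial moments give $\sum_C\mathbb P(N_C\ge\epsilon s)\le C\epsilon^{-3}uB$ once $\epsilon s\ge3$. Let $s\to\infty$ and then $u\to0$.

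For the second claim, the two rankings agree in the first $k$ places with probability close to one. Given all the counts, the marks of a component form a uniform subset, or an i.i.d. sample in the Poisson case. ∎

### 4.2. Poisson networks

A *network* on $[n]$ is a symmetric array $\mathbf A=(\mathbf A_{xy})$ of finite measures on $[0,\infty)$, diagonal included. Write $A_{xy}$ for the total mass. In the multigraph $\mathbb G(\mathbf A)$, the lengths of the edges between $x\ne y$ form a Poisson process with intensity $\mathbf A_{xy}$, independently over pairs. Distances take values in $[0,\infty)\cup\{\infty\}$, where $\infty$ is an isolated point.

The *weight* $A(\gamma)$ of a walk is the product of $A_{xy}$ over its steps. Define the Green function
$$\mathbf A^K_{xy}=\sum_{k\ge1}\ \sum_{x_1,\dots,x_{k-1}>K}\mathbf A_{xx_1}*\dots*\mathbf A_{x_{k-1}y},\qquad x,y\in[n].$$
Its restriction to $[K]$ is the *reduced network* $\mathbf A^{[K]}$. For $r,x,y\le K$, the measure $\mathbf A^r_{xy}$ is the same whether it is computed from $\mathbf A$ or from $\mathbf A^{[K]}$.

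Our basic hypothesis is
$$A^r_{xy}\le h_xh_y\qquad\text{for all }x,y.\tag{4.1}$$
It has the following consequence. Fix a finite multigraph $\Gamma$ and place each of its vertices $v$ at some $x_v\in[n]$. Count the subdivisions of $\Gamma$ in $\mathbb G(\mathbf A)$ whose subdividing vertices lie outside $[r]$. The expected number of copies of a set of distinct edges is at most the product of their intensities. Summing over one walk for each edge of $\Gamma$ gives
$$\mathbb E[\text{number of such subdivisions}]\le\prod_{v\in\Gamma}h_{x_v}^{\deg v}.\tag{4.2}$$

We also use a rank-one identity, obtained by summing a geometric series of Laplace transforms:
$$\mathbf A_{xy}=c_xc_ye^{-\Lambda t}dt\quad\Longrightarrow\quad \mathbf A^K_{xy}=c_xc_y\exp\Big(-\Big(\Lambda-\sum_{v>K}c_v^2\Big)t\Big)dt.\tag{4.3}$$

### 4.3. Limit objects

We quote two results.

**(R1)** Join $u,v$ independently with probability $1-e^{-t\mathsf x_u\mathsf x_v}$, where $t=1/\sigma_2+\lambda$ and $\sigma_2=\sum\mathsf x_v^2$. Suppose that $\sigma_2\to0$ and $\mathsf x/\sigma_2\to c$ in $\ell^3$, with $c\notin\ell^2$. Then the ranked component masses converge in law in $\ell^2$ [5, Proposition 7]. The limit has infinite sum [5, Proposition 14] and is strictly decreasing [13, Fact 1]. The ranked components, with distances multiplied by $\sigma_2$ and measure proportional to $\mathsf x$, converge in law in $\mathscr S_*^{\mathbb N}$ to $(M_i^c(\lambda))_{i\ge1}$ [9, Theorem 1.8].

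**(R2)** For $\tau\in(3,4)$ and $G_n=\mathrm{CM}_n(\boldsymbol d)$, the spaces in Theorem 2.1 converge in distribution [7, Theorem 2.1]. The ranked masses converge in law in $\ell^2$ to a strictly decreasing sequence [13, Theorem 4 and Fact 1].

For nonnegative $c\in\ell^3\setminus\ell^2$, put $\Sigma_K=\sum_{x\le K}c_x^2$. When $\Sigma_K>\lambda$, define a network on $[K]$ by
$$\mathbf R_{K,xy}=c_xc_ye^{-(\Sigma_K-\lambda)t}dt.$$
Let $\mathsf D^{c,\lambda}$ be the limit in law of the distances in $\mathbb G(\mathbf R_K)$ as $K\to\infty$. It exists by (4.3) and Corollary 5.2 below.

The same array is the limit of the rescaled distances between fixed vertices in (R1). Indeed, the reduced networks there have Laplace transforms
$$\frac{\mathsf x_x\mathsf x_y}{e^{s\sigma_2}/t-\sum_{v>K}\mathsf x_v^2}\longrightarrow\frac{c_xc_y}{\Sigma_K-\lambda+s}.$$

## 5. Universality theorem

**Theorem 5.1.** *Suppose (4.1) holds and $\sum_xh_x^3\le H$. For $r\le K\le n$, the matrices of distances between $1,\dots,r$ in $\mathbb G(\mathbf A)$ and in $\mathbb G(\mathbf A^{[K]})$ have laws at total variation distance at most*
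$$C(r,H)\sum_{x>K}h_x^3.$$

*Proof.* Reduction preserves (4.1). So it suffices to eliminate the last vertex $v>r$ at cost $Ch_v^3$. We may assume $A_{vv}\le h_v^2\le1/2$.

Both graphs contain the Poisson graph $\mathbb G_0$ of $\mathbf A$ restricted to $[v-1]$. The first adds the *star* of edges at $v$. The second adds a *mesh* of edges with intensities $\sum_{j\ge0}\mathbf A_{xv}*\mathbf A_{vv}^{*j}*\mathbf A_{vy}$.

Condition on $\mathbb G_0$. Let $S$ be the union of its components that meet $[r]$, and put
$$w=\sum_{x\in S}A_{xv},\qquad s=\sum_{C\cap S=\emptyset}\Big(\sum_{x\in C}A_{xv}\Big)^2,$$
where $C$ ranges over components.

The star has a Poisson$(w)$ number of edges into $S$, and no other star edge lies on a path between vertices of $[r]$. Having zero or one such edge changes no distance. Having two has the effect of one random edge inside $S$, whose endpoints and length have law $w^{-2}\mathbf A_{xv}*\mathbf A_{vy}$. Two edges occur with probability $w^2/2+O(w^3)$, and more with probability $O(w^3)$.

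In the mesh, the term $j=0$ adds inside $S$ a Poisson$(w^2/2)$ number of edges with this same law, if we include harmless loops. The terms $j\ge1$ add at most $w^2A_{vv}$ edges inside $S$ on average.

Any other new path between vertices of $[r]$ leaves $S$ and returns. It then yields a chain of $j\ge1$ distinct outside components, joined to each other and to $S$ by $j+1$ distinct mesh edges. The expected number of such chains is at most $\sum_{j\ge1}2^{j+1}w^2s^j$. This is at most $8w^2s$ when $s\le1/4$.

The conditional total variation distance is therefore at most
$$C(w^3+w^2A_{vv}+w^2s)+\mathbf 1\{s>1/4\}\le C\big(w^3+s^{3/2}+h_v^3\big).$$

To bound $\mathbb Ew^3$, expand it over $x_1,x_2,x_3\in S$. Take a spanning forest of $S$ in which each tree contains exactly one vertex of $[r]$, and keep the paths from the $x_i$ to $[r]$. Represent each factor $A_{x_iv}$ by an edge to a separate copy of $v$. Suppressing vertices of degree two outside $[r]$ leaves one of finitely many diagrams. Its vertices are three leaves placed at $v$, some vertices of $[r]$, and vertices of degree at least three. Summing over walks as in (4.2), and then over positions, gives $\mathbb Ew^3\le Ch_v^3$.

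Likewise, expand $s^2$ using a minimal forest that joins $x_1$ to $x_2$ and $x_3$ to $x_4$. The diagrams have four leaves placed at $v$, and all other degrees are at least three. Hence $\mathbb Es^2\le Ch_v^4$, and so $\mathbb Es^{3/2}\le Ch_v^3$. ∎

**Corollary 5.2.** *Let $\mathbf A_n$ be networks of diverging size that satisfy (4.1), with a fixed $r$ and with vectors $h$ in a compact subset of $\ell^3$. Suppose $\mathbf A_n^{[K]}\to\mathbf B_K$ weakly for every $K\ge r$. Then the distances between fixed vertices converge jointly in law, both in $\mathbb G(\mathbf A_n)$ as $n\to\infty$ and in $\mathbb G(\mathbf B_K)$ as $K\to\infty$. The two limits are equal.*

*Proof.* Condition (4.1) persists when $r$ is increased. For fixed $K$, distances in $\mathbb G(\mathbf A_n^{[K]})$ converge in law to those in $\mathbb G(\mathbf B_K)$. The error in Theorem 5.1 tends to zero as $K\to\infty$, uniformly in $n$. By lower semicontinuity, the laws of the distances within $[r]$ under $\mathbf B_K$ are Cauchy in total variation. Both claims follow. ∎

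**Lemma 5.3.** *Let $i\ne j$ and $c_ic_j>0$. Almost surely $\mathsf D^{c,\lambda}(i,j)>0$, and infinitely many indices are at finite distance from $i$. The probability that $\mathsf D^{c,\lambda}(i,j)<\infty$ tends to $0$ as $\lambda\to-\infty$ and to $1$ as $\lambda\to\infty$.*

*Proof.* Work in $\mathbb G(\mathbf R_K)$, and fix $M\ge i,j$ with $\Sigma_M>\lambda$. By (4.3), the probability that two vertices of $[M]$ are within distance $u$ is $O(u)$, uniformly in $K$. This proves positivity.

The graph on $(M,K]$ contains a graph as in (R1), with $\mathsf x_v=c_v/(\Sigma_K-\Sigma_M)$ and parameter $\lambda-\Sigma_M-1$. By (4.3), its components avoiding $[M']$ have expected sum of squared masses at most $(\Sigma_{M'}-\lambda)^{-1}+o(1)$. So the least vertex of each of its largest components is tight.

Vertex $i$ is joined to a component of mass $a$ with probability $1-e^{-(1+o(1))c_ia}$, independently over components. The limiting masses have infinite sum. Hence in the limit $i$ is almost surely connected to an index above $M$, and $M$ is arbitrary. Also, the mass of the component of $i$ is bounded away from zero in probability.

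Raising the parameter from $0$ to $\lambda>0$ adds edges with intensity at least $\lambda c_xc_y/\Sigma_K^2$. These join the components of $i$ and $j$ with probability tending to one as $\lambda\to\infty$. For $\lambda<0$, (4.3) bounds the connection probability by $c_ic_j/|\lambda|$. ∎

## 6. Green function asymptotics for $\tau<3$

In this section $\tau\in(2,3)$ and
$$\mathbf A_{xy}=p\,\frac{d_xd_y}{\ell+d_xd_y}\,\delta_{1/a_n}.$$
Put $\kappa=\alpha-1/2$. Decrease $\varepsilon$ so that $\varepsilon<\kappa$, and fix $0<\delta<\min\{\varepsilon,(1-\alpha)/6\}$.

**Proposition 6.1.** *For every $\lambda$ there is an $r$ with the following properties.*

*(a) $A^r_{xy}\le Cx^{-1/2}\log(ex)\,y^{-1/2+\delta}$. In particular, (4.1) holds with $h_x=Cx^{-1/2+\delta}$. For fixed $y$, the bound may be multiplied by $C_y\min\{1,(m^2/x)^\kappa\}$.*

*(b) For $K\ge r$, the networks $\mathbf A^{[K]}$ converge weakly to*
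$$\mathbf B_{K,ij}=Q^K_{ij}\,\delta_0+\phi_i^K\phi_j^K\,e^{-(\Lambda_K-\lambda)t}dt.\tag{6.1}$$
*Here $\phi_i^K>0$ and $\Lambda_K>\lambda$, and $Q^K,\phi^K,\Lambda_K$ do not depend on $\lambda$. Moreover $Q^K_{ij}\ge Q_{ij}\ge c(i)j^{-\alpha}$, where $Q$ does not depend on $K$ and $c(i)>0$.*

Since $\lambda$ is arbitrary, it follows that $\Lambda_K\to\infty$. The proof occupies the rest of this section.

### 6.1. Logarithmic coordinates

Define $t_x$ by $d_x=c_Fn^\alpha e^{-\alpha t_x}$. Assumption 1 and monotonicity give $d_x\asymp(n/x)^\alpha$. Therefore
$$t_x=\log x+O(\Delta(\log x)),\qquad \Delta(s)=\min\{1,\ e^{-\varepsilon s}+e^{-\varepsilon(\log n-s)}\}.$$
Let $\eta_K=\sum_{x>K}e^{-t_x}\delta_{t_x}$ and $I_x=[\log x,\log(x+1))$. If $|U|+|U'|\le\bar U$ and $\log\bar U$ is Lipschitz, then
$$\Big|e^{-t_x}U(t_x)-\int_{I_x}U\Big|\le C\int_{I_x}\bar U\Delta,\qquad\Big|\int U\,d\eta_0-\int_{\mathbb R}U\Big|\le C\int_{\mathbb R}\bar U\Delta.\tag{6.2}$$
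Write $\bar t_x$ and $\bar\eta_K$ for the limits as $n\to\infty$. They satisfy (6.2) with $\Delta(s)=\min\{1,e^{-\varepsilon s}\}$.

Let $X$ have density proportional to $e^{u/2}/(1+e^{\alpha u})$. Euler's formula
$$\int_{\mathbb R}\frac{e^{vu}}{1+e^{\alpha u}}\,du=\frac{\pi}{\alpha\sin(\pi v/\alpha)}$$
shows that the normalizing constant is $\sigma$ and that $\operatorname{Var}X=\sigma^2$. Let $k$ be the density of $X-\mathbb EX$. Then $k(u)\le Ce^{-\kappa|u|}$ and $|k'|\le k$. With $L=\log m+\frac12\mathbb EX$ and $z=\sigma mp$, we have exactly
$$A_{xy}=z\,e^{-(t_x+t_y)/2}\,k(t_x+t_y-2L).$$
Note that $\log n-2L\asymp\log n$. Define
$$\mathcal AU(t)=z\int k(t+s-2L)\,U(s)\,ds,$$
and let $\mathcal A_K$ be the same operator with $\eta_K(ds)$ in place of $ds$. Then $A^K_{xy}=e^{-t_x/2}\Psi_y(t_x)$, where
$$\Psi_y=\sum_{j\ge0}\mathcal A_K^j\psi_y,\qquad\psi_y(t)=ze^{-t_y/2}k(t+t_y-2L).$$

The characteristic function of $k$ satisfies $|\hat k(\omega)|=1-\sigma^2\omega^2/2+O(\omega^4)$ and $\arg\hat k(\omega)=O(\omega^3)$. Let $\omega$ be the small positive solution of $z|\hat k(\omega)|=1$, and put $L'=L+\arg\hat k(\omega)/(2\omega)$. Direct substitution shows that
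$$f(t)=\omega^{-1}\cos(\omega(t-L'))=\omega^{-1}\sin(\omega(t-t_*^n)),\qquad t_*^n=L'-\frac\pi{2\omega},$$
satisfies $\mathcal Af=f$. The choice of $p$ gives $\pi/(2\omega)=\log m-4\lambda/(\pi^2\sigma^2)+o(1)$. Thus
$$t_*^n\to t_*=\frac{\mathbb EX}2+\frac{4\lambda}{\pi^2\sigma^2},\qquad f(t)\to t-t_*\quad\text{locally uniformly}.\tag{6.3}$$

### 6.2. A supersolution: proof of (a)

Put $\varrho(t)=\min\{|t|,|2L-t|\}$ and $\chi(t)=e^{-\delta t}+e^{-\delta(2L-t)}$. Since $k$ is centered and $z\ge1$, the strict Jensen inequality gives $\mathcal A\chi\ge(1+2c_0)\chi$ for some $c_0>0$.

Let $W=\max\{1,f-\chi\}$ on $[t_*^n,2L'-t_*^n]$, and $W=1$ elsewhere. This function is uniformly Lipschitz, satisfies $W\le C(1+\varrho)$, and equals $f-\chi$ on $[C,2L-C]$. For $t\in[0,2L]$, the decay of $k$ and (6.2) give
$$|\mathcal AW-\mathcal A(f-\chi)|(t)\le Ce^{-\kappa\varrho(t)},\qquad|\mathcal A_0W-\mathcal AW|(t)\le C(1+\varrho(t))e^{-\varepsilon\varrho(t)}.$$
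Because $\delta<\varepsilon$, there is an $R$ such that $\mathcal A_0W\le W-c_0\chi$ on $[R,2L-R]$.

Choose $r$ with $t_{r+1}\ge R$. For $t\ge2L-R$,
$$\mathcal A_rW(t)\le C\int e^{-\kappa(s-R)}(1+s)\,\eta_r(ds)\le\tfrac12,$$
after increasing $r$. Hence, for some $c_1>0$ and all $K\ge r$,
$$\mathcal A_KW(t)\le W(t)-c_1e^{-\delta|2L-t|},\qquad t\ge R.$$

We also have $\psi_y(t)\le Cy^{-1/2+\delta}e^{-\delta|2L-t|}$. A telescoping sum therefore gives $\Psi_y\le Cy^{-1/2+\delta}W$ on $[R,\infty)$. The identity $\Psi_y=\psi_y+\mathcal A_K\Psi_y$ extends this to $\Psi_y\le Cy^{-1/2+\delta}(1+\varrho)$ on all of $\mathbb R$.

For fixed $j$, the same identity gives first $\Psi_j(t)\le Ce^{-\kappa(t-2L)}$ for $t\ge2L$. It then gives $\Psi_j(t)\le C(1+|t|)e^{-\kappa|t|}$ for $t\le0$. In summary,
$$|\Psi_j'(t)|\le\Psi_j(t)\le C(1+\varrho(t))\,e^{-\kappa\,\mathrm{dist}(t,[0,2L])}.\tag{6.4}$$
This proves (a).

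### 6.3. The limiting equation

Let $q$ be the density of the difference $Y$ of two independent copies of $X$. It is symmetric, $|q'|\le q$, and
$$ce^{-\kappa|t|}\le q(t)\le C(1+|t|)e^{-\kappa|t|}.$$
Put $Q_{ij}=e^{-(\bar t_i+\bar t_j)/2}q(\bar t_i-\bar t_j)$. Then $Q_{ij}\ge c(i)j^{-\alpha}$.

Fix $j\le K$. By a *solution* we mean a function $U$ of at most linear growth such that
$$U=q*\zeta,\qquad\zeta=a\,\delta_{\bar t_j}+U\bar\eta_K.\tag{6.5}$$
It is *homogeneous* if $a=0$ and *inhomogeneous* if $a=e^{-\bar t_j/2}$. Solutions decay exponentially at $-\infty$, and their derivatives grow at most linearly.

Let $w_1=(1-e^{-\delta t})_+$ and $w_2=(t-e^{-\delta t})_+$. As in Section 6.2, (6.2) and $\mathbb Ee^{\delta Y}>1$ give
$$q*(w_i\bar\eta_0)(t)\le w_i(t)-ce^{-\delta t}\qquad\text{for large }t.\tag{6.6}$$
Increase $r$ so that this holds on the support of $\bar\eta_r$. Iterating (6.5) from zero produces the minimal nonnegative inhomogeneous solution $U_j^0$. It is bounded, by comparison with a multiple of $w_1$. Set $Q^K_{ij}=e^{-\bar t_i/2}U_j^0(\bar t_i)$, which is at least $Q_{ij}$.

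Let $\zeta_x$ be the mass of $\zeta$ carried by the index $x$. For Lipschitz $\varphi$, define
$$J_U(\varphi)=\int_{-\infty}^0\varphi U+\sum_{x\ge1}\Big(\int_{I_x}\varphi U-\zeta_x\varphi(\bar t_x)\Big).$$
The series converges absolutely by (6.2). We call the affine function $\mathsf a_U(T)=J_U(T-\cdot)$ the *asymptote* of $U$. It is linear in $U$.

Let $\tilde q(t)=\mathbb E(Y-|t|)_+$, which has integral $\sigma^2$. By symmetry, $\mathbb E(u-Y)_+-u_+=\tilde q(u)$. Consequently
$$\tilde q*\zeta(T)=J_U((T-\cdot)_+)=\mathsf a_U(T)+J_U((\cdot-T)_+).\tag{6.7}$$
The last term tends to zero as $T\to\infty$, by (6.2).

**Lemma 6.2.** *For every solution, $\sigma^2U(T)/T$ converges to the slope of $\mathsf a_U$. A homogeneous solution with slope zero vanishes. The asymptote of $U_j^0$ is a constant $v_j>0$.*

*Proof.* As $T\to\infty$, the functions $U(T+\cdot)/T$ are locally precompact. By (6.2), each limit $u$ is bounded and satisfies $u=q*u$. The Choquet–Deny theorem makes $u$ constant, and (6.7) identifies $\sigma^2u$ with the slope.

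Suppose $U$ is homogeneous with slope zero. Then $|U|/w_2$ attains its maximum over the support of $\bar\eta_K$. The strict inequality in (6.6) forces this maximum to be zero.

Since $U=U_j^0$ is bounded and positive, its asymptote is a constant $v_j\ge0$. Suppose $v_j=0$. We have $|U'|\le U$, so (6.7) and (6.2) give, for large $T$,
$$U(T)\le C\,\tilde q*\zeta(T)\le Ce^{-\varepsilon T}\sup_{s\ge T}U(s).$$
Taking suprema shows that $U$ vanishes for large $T$. This contradicts positivity. ∎

### 6.4. Matching: proof of (b)

Fix $j\le K$. By (6.4), every subsequence has a further subsequence along which $\Psi_j$ converges locally uniformly to some $U\ge0$. Write
$$\Psi_j(t)=z\int k(t+s-2L)\,\zeta^n(ds),\qquad\zeta^n=e^{-t_j/2}\delta_{t_j}+\Psi_j\eta_K.\tag{6.8}$$
Dominated convergence gives $\Psi_j(2L-u)\to V(u)=\int k(s-u)\,\zeta(ds)$, with $\zeta$ as in (6.5). Near $2L$ we have $\Delta\to0$. So (6.8) and (6.2) give $U(t)=\int k(t-u)V(u)\,du$. Thus $U$ is an inhomogeneous solution.

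Integrate (6.8) against $f$ and use $\mathcal Af=f$. This gives
$$\int f\Psi_j\,ds-\int f\,d\zeta^n=0.$$
Group the left side by the intervals $I_x$, as in the definition of $J_U$. Each term converges, by (6.3) and (6.4). The terms beyond $T$ contribute at most
$$C\int_T^\infty(1+s)\Psi_j(s)\Delta(s)\,ds\le C\int_T^\infty(1+s)^2e^{-\varepsilon s}ds+o(1).$$
Passing to the limit, we get $\mathsf a_U(t_*)=0$.

Since $v_j>0$, the nonnegative homogeneous solution $U-U_j^0$ is not zero. By Lemma 6.2, the homogeneous solutions are therefore the multiples of one positive function $U^*$. Normalize it to have asymptote $T-T_K$. Neither $U^*$ nor $T_K$ depends on $j$ or $\lambda$.

Write $U=U_j^0+cU^*$ with $c>0$. The condition $\mathsf a_U(t_*)=0$ becomes $c(T_K-t_*)=v_j$. This shows that $t_*<T_K$, and it determines $U$. So along the full sequence,
$$A^K_{ij}\to Q^K_{ij}+\frac{v_j\,e^{-\bar t_i/2}U^*(\bar t_i)}{T_K-t_*}.$$
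The matrix $Q^K$ is symmetric, being a sum of weights of $Q$-walks. Hence the numerator is a positive symmetric matrix of rank one. By (6.3), the fraction has the form $\phi_i^K\phi_j^K/(\Lambda_K-\lambda)$.

Finally, the Laplace transform of $\mathbf A^K_{ij}$ at $s\ge0$ is $A^K_{ij}$ computed with $pe^{-s/a_n}$ in place of $p$. This replaces $\lambda$ by $\lambda-s$, and (6.4) remains valid by monotonicity. The transforms therefore converge to those of (6.1). This proves (b). ∎

## 7. Comparison with independent edges

In this section $\tau\le3$ and $G_n=\mathrm{UM}_n(\boldsymbol d)$. For a graph $H$ with $|H|$ edges, put $d_x'=d_x-\deg_Hx$ and $\ell'=\ell-2|H|$.

**Lemma 7.1** (see [16, 17]). *If $\mathbb P(H\subset G_n)>0$, $\ell'\ge\ell/2$ and $uv\notin H$, then uniformly*
$$\mathbb P(uv\in G_n\mid H\subset G_n)=\big(1+O(n^{-(1-\alpha)^2})\big)\frac{d_u'd_v'}{\ell'+d_u'd_v'}.$$

*Proof.* The total degree of a closed neighborhood is at most $J=2\sum_{i\le d_1}d_i=O(n^{1-(1-\alpha)^2})$.

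Given a graph containing $H+uv$, choose oriented edges $xa$ and $yb$ outside $H$. Require $u,v,x,y,a,b$ to be distinct, except that $x=y$ is allowed. Require also that $ux,vy,ab$ are absent. Replace $uv,xa,yb$ by $ux,vy,ab$. There are $(\ell'-O(J))^2$ choices.

To invert the operation, choose $ux$, $vy$ and then $ab$. There are $d_u'd_v'(\ell'-O(J))$ choices. By double counting, the conditional odds of $uv$ are $(1+O(J/\ell))d_u'd_v'/\ell'$. ∎

When $\tau=3$, call $x$ *light* if $d_x\le\log^{11}n$. When $\tau<3$, no vertex is light. Let $\mathbb G^+(p')$ be the Poisson graph with intensities $p'\mathsf w_{xy}$, where
$$\mathsf w_{xy}=(1+\log^{-5}n)\frac{d_xd_y}{\ell+d_xd_y}\quad(\tau<3),\qquad\mathsf w_{xy}=w_xw_y\quad(\tau=3).$$
Here $w_x=(1+3p)d_x/\sqrt\ell$ for light $x$, and $w_x=(1+3\log^{-2}n)d_x/\sqrt\ell$ otherwise. Each edge-end at a light vertex $x$ receives an independent uniform *label* in $[d_x]$.

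**Lemma 7.2.** *Let $p\le p'\le2p$. There is a coupling in which, with probability at least $1-e^{-\log^6n}$, the graph $G_n(p')$ is a subgraph of $\mathbb G^+(p')$ whose edges have distinct labels at each light vertex.*

*Proof.* Give the edges of $G_n(p')$ uniformly chosen distinct labels at each light vertex. Call an outcome $H$ *good* if $2|H|\le(p'+\log^{-6}n)\ell$ and, when $\tau=3$, every non-light $x$ has $\deg_Hx\ge(p'-\log^{-2}n)d_x$. By Hoeffding's inequality, bad outcomes have probability at most $e^{-\log^7n}$.

We have
$$\mathbb P(G_n(p')=H)=p'^{|H|}(1-p')^{\ell/2-|H|}\,\mathbb P(H\subset G_n).$$
So adding an admissible labeled edge $e=uv$ multiplies the probability of a labeled outcome by
$$\frac{p'}{1-p'}\,\mathbb P(uv\in G_n\mid H\subset G_n)\prod_{x\in\{u,v\}\text{ light}}\frac1{d_x'}.$$
If the resulting outcome is good, Lemma 7.1 bounds this factor by the intensity $a_e$ of $e$ in $\mathbb G^+(p')$.

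Reveal the possible labeled edges in a fixed order. Since $a_e/(1+a_e)\le1-e^{-a_e}$,
$$\mathbb P(e\text{ present}\mid\text{past})\le1-e^{-a_e}+\mathbb P(\text{bad}\mid\text{past}).$$
Generate the edge indicators of both graphs from the same independent uniform variables. Containment then fails with probability at most $\ell^2\,\mathbb P(\text{bad})$. ∎

From now on $\mathbb G^+=\mathbb G^+(p)$ and $A_{xy}=p\mathsf w_{xy}$. For $\tau<3$, Proposition 6.1 applies with the same $\lambda$. For $\tau=3$, we have $w_x\le Cx^{-1/2}$ and
$$\sum_{x\text{ light}}w_x^2=O(\log\log n),\qquad\sum_xw_x^2=\nu_n+1+o(1),\qquad\frac1p=\nu_n-\lambda+o(1).\tag{7.1}$$
Hence $A^r_{xy}=w_xw_y/(1/p-\sum_{v>r}w_v^2)\le w_xw_y$ for a large fixed $r$.

Fix any sufficiently large $r$. The *terminals* are the vertices of $[r]\cup\mathcal S$. For $\tau<3$ take $\mathcal S=\emptyset$. For $\tau=3$ let $\mathcal S=\mathcal S_n$ be deterministic, with
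$$\min\mathcal S\to\infty,\qquad\sum_{v\in\mathcal S}w_v\to s,\qquad\sum_{v\in\mathcal S}w_v^2\to0.\tag{7.2}$$
A *link* is a self-avoiding path between two terminals with no terminal in its interior. It is *proper* if its two labels differ at each light interior vertex. The links of a graph determine the distances between its terminals.

**Proposition 7.3.** *(a) In any coupling as in Lemma 7.2 with $p'=p$, whp the links of $G_n(p)$ are exactly the proper links of $\mathbb G^+$.*

*(b) If $F_n$ are uniformly bounded functions of the set of links of $G_n(p)$, then $\operatorname{Var}\mathbb E[F_n\mid G_n]\to0$.*

*Proof.* Put $g_x=1$ for terminals, and $g_x=\sum_{i\text{ terminal}}A^r_{ix}$ otherwise. The total weight of all possible links is $O(1)$. Those through a non-terminal $x$ have weight at most $g_x^2$. Those through an edge $xy$ have weight at most $g_xA_{xy}g_y$. It follows that
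$$\sum_\gamma|\gamma|A(\gamma)=O(a_n).\tag{7.3}$$

(a) By (7.3), whp no link of $\mathbb G^+$ has more than $\log^4n$ edges. Consider only shorter links. The complete graph has $e^{O(\log^5n)}$ of them, so the failure of the coupling contributes $o(1)$ to their expected number in $G_n(p)$. When the coupling succeeds, each link of $G_n(p)$ is a proper link of $\mathbb G^+$. It therefore suffices to show that the expected number of proper links of $\mathbb G^+$ exceeds the expected number of links of $G_n(p)$ by at most $o(1)$.

Let $\tau<3$. A vertex with $d_x\le\log^{11}n$ has $x\ge n^{1-o(1)}$. By Proposition 6.1(a), links through such vertices have total weight $o(1)$. For all other links, applying Lemma 7.1 edge by edge gives $\mathbb P(\gamma\subset G_n(p))\ge(1-o(1))A(\gamma)$ uniformly.

Let $\tau=3$. The expected number of proper links with vertex sequence $\gamma$ is $A(\gamma)\prod(1-1/d_x)$, the product being over light interior vertices. By Lemma 7.1, $\mathbb P(\gamma\subset G_n(p))$ is at least this number multiplied by
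$$1-o(1)-C|\gamma|\log^{-2}n-Cp\,\#\{\text{light }x\in\gamma\}-\sum_{xy\in\gamma}w_xw_y.$$
Sum the last three terms against $A(\gamma)$. The results are $O(1/\log n)$, $O(p\log\log n)$ and $O\big(p(\sum_xg_xw_x^2)^2\big)=O(p)$. This proves (a).

(b) The variance is the covariance of $F_n$ in two independent percolations of $G_n$. Their union is $G_n(p')$ with $p'=2p-p^2$. Apply Lemma 7.2 to the union. Then assign each edge independently to the first percolation, the second, or both, with the appropriate probabilities.

This produces independent Poisson graphs $\mathbb G^1,\mathbb G^2,\mathbb G^{12}$. Each $\mathbb G^i\cup\mathbb G^{12}$ is a copy of $\mathbb G^+$, coupled to the $i$-th percolation as in Lemma 7.2. By (a), we may evaluate $F_n$ on the proper links of these copies. The covariance then becomes $\operatorname{Var}\mathbb E[F_n\mid\mathbb G^{12}]$.

The Poincaré inequality for a Poisson process $\mathcal P$ with intensity $\mathsf m$ states that [20]
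$$\operatorname{Var}f(\mathcal P)\le\int\mathbb E\big(f(\mathcal P+e)-f(\mathcal P)\big)^2\,\mathsf m(de).$$
An added edge changes $F_n$ only if it lies on a link. By Mecke's formula, the variance is thus at most a constant times the expected number of edges of $\mathbb G^{12}$ that lie on a link in both copies.

Each edge of a link $\gamma$ of the first copy belongs to $\mathbb G^{12}$ independently with probability $p$. For $\tau<3$, (7.3) gives the bound $O(pa_n)=o(1)$.

For $\tau=3$, suppose a shared edge of $\gamma$ lies on a link of the second copy. Then some endpoint $x$ of a shared edge of $\gamma$ is a terminal, or reaches a terminal in the second copy without using edges of $\gamma$. For given $x$ this has probability at most $g_x$. We obtain the bound
$$C\sum_\gamma A(\gamma)\,p\,(1+p|\gamma|)\sum_{x\in\gamma}g_x\le Cp\Big(1+\sum_xw_x^3\Big)\Big(1+p\sum_yw_y^2\Big)=O(p).\qquad∎$$

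## 8. Metric space limit for critical percolation clusters

### 8.1. Proof of Theorems 2.1 and 2.2 for $\tau\in(3,4)$

The configuration model is simple with probability bounded away from zero [18], and is then uniform. Convergence in probability survives this conditioning. So it suffices to treat $G_n=\mathrm{CM}_n(\boldsymbol d)$.

Let $N=\lfloor Ta_n\rfloor$. Define $\Phi_{s,T}$ like $\Phi_s$, with distances truncated at $N$, and with components replaced by the classes generated by pairs of marks within distance $N$. By (R2) and Lemma 4.1,
$$\mathbb E\big|\mathbb E[\Phi_{s,T}\mid G_n(p)]-\Phi\big|\to0$$
as $n$, then $T$, then $s$ tend to infinity. It therefore suffices to prove that, for fixed $s$ and $T$,
$$\operatorname{Var}f=O(1/a_n),\qquad f=\mathbb E[\Phi_{s,T}\mid G_n].\tag{8.1}$$

Generate $G_n$ by ordering the half-edges uniformly and pairing consecutive ones. The random transposition walk has spectral gap $2/\ell$ [14]. Hence $\operatorname{Var}f\le\frac\ell4\mathbb E(f-f')^2$, where $f'$ is the value after a random transposition.

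A transposition replaces at most two edges, and each old and each new edge is uniformly distributed in its own graph. Let $I_e$ be the conditional probability, given the graph, that $e$ lies on an open path of at most $N$ edges between marks. Use the same marks, and the same percolation on the unchanged edges. Then $|f-f'|$ is at most a constant times the sum of $I_e$ over the old and new edges.

Write $u=s/b_n$. We obtain
$$\operatorname{Var}f\le C\,\mathbb E\sum_eI_e^2\le Cu^4\sum_{\gamma,\gamma'}|\gamma\cap\gamma'|\,p^{|\gamma|+|\gamma'|}\,\ell^{-|\gamma\cup\gamma'|}.\tag{8.2}$$
Here $\gamma,\gamma'$ are oriented self-avoiding paths with at most $N$ edges, specified by their half-edges. We used that $j\le2N$ prescribed pairs are present with probability at most $C\ell^{-j}$, because $N^2=o(n)$.

Fix $\gamma$, with vertices $x_0,\dots,x_k$. Put $\vartheta_x=n^{-\alpha}d_x$ and
$$R=\sum_{a\ne b}|a-b|\,p^{|a-b|}\vartheta_{x_a}\vartheta_{x_b}\le C\sum_a\vartheta_{x_a}^2.$$
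The inequality holds because $p$ is bounded away from one. In particular, $n^{2\alpha}R\le C\ell$.

Suppose $\gamma'$ has $j\ge1$ edges outside $\gamma$. Each contributes $p/\ell$. They separate $j+1$ blocks, and each block is a single vertex or a segment of $\gamma$.

- Summing over an interior block and its two outer half-edges gives at most $\ell\nu_n+n^{2\alpha}R$.
- Summing over an end block gives at most $C\ell$.
- To account for $|\gamma\cap\gamma'|$, distinguish one block and weight it by its length. This replaces its factor by at most $n^{2\alpha}R$.

The case $j=0$ contributes at most $n^{2\alpha}R$. Now $p\nu_n=1+O(1/a_n)$, $uN=O(n^{-\alpha})$ and $n^{2\alpha}/\ell=O(1/a_n)$. So the sum over $\gamma'$, including a factor $u^2$, is at most
$$Cu^2N^2n^{2\alpha}R\,\big(1+C(1+R)/a_n\big)^N\le CR\exp\Big(C\sum_a\vartheta_{x_a}^2\Big).$$

In the remaining sum over $\gamma$, drop self-avoidance. The total weight is
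$$u^2\sum_{k\le N}\ell p(p\nu_n)^{k-1}=O(1).$$
Given $k$, the normalized weight makes the $x_a$ independent, with $\mathbb P(x_a=x)\le Cd_x^2/\ell$. Since $\sum\vartheta_x^3=O(1)$,
$$\mathbb E\big[\vartheta_{x_a}e^{C\vartheta_{x_a}^2}\big]=O(1/a_n),\qquad\mathbb Ee^{C\vartheta_{x_a}^2}=1+O(1/a_n).$$
Thus (8.2) is $O(N/a_n^2)$, which proves (8.1). ∎

### 8.2. Proof of Theorems 2.1 and 2.2 for $\tau=3$

Mark vertices with probability $s/\sqrt\ell$. By first and second moments, the marked set $\mathcal S$ satisfies (7.2) in probability. Condition on $\mathcal S$. The statistic $\Phi_s$ is a function of the links, so Proposition 7.3(b) gives $\operatorname{Var}\mathbb E[\Phi_s\mid G_n]\to0$. It remains to identify its mean.

Call the union of the links of $\mathbb G^+$ the *core*. Suppose a non-terminal $x$ has three core edges. Take a link through $x$, and follow another link from a third edge until it meets the first link or a terminal. By (4.2), the resulting diagram has probability at most $Cw_x^3$. In the same way, a marked vertex $v$ has two core edges with probability at most $Cw_v^2$. Consequently, whp:

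- light vertices have at most two core edges;
- marked vertices have at most one;
- no two marked vertices are adjacent, since the expected number of such edges is $O(p)$.

Delete an unmarked light vertex with exactly two core edges if their labels agree. Delete every other unmarked light vertex $x$ independently with probability $1/d_x$. Given the unlabeled graph, all these deletions are independent and have probabilities $1/d_x$. So the deleted set is independent of the unlabeled graph. By Proposition 7.3(a), whp the links of $G_n(p)$ are the links of $\mathbb G^+$ that avoid deleted vertices.

Let $\mathbb G^\circ$ be the graph induced on the unmarked, undeleted vertices, and let $\Sigma$ be the sum of $w_x^2$ over them. The sum of $w_x^2$ over deleted vertices has mean $1+o(1)$ and variance $o(1)$. Hence (7.1) gives $\Sigma=\nu_n+o_{\mathbb P}(1)$.

Given the deleted set, $\mathbb G^\circ$ is a rank-one graph with
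$$\mathsf x_v=\frac{w_v}\Sigma,\qquad\sigma_2=\frac1\Sigma,\qquad t=p\Sigma^2=\frac1{\sigma_2}+\lambda+o_{\mathbb P}(1).$$
Also $\mathsf x/\sigma_2\to\boldsymbol\theta/\sqrt\mu$ in $\ell^3$. The error in $t$ can be removed. Indeed, by (7.3), multiplying intensities by $1+o(1/\log n)$ changes the expected number of links by $o(1)$, and so whp changes no link under the monotone coupling. Thus (R1) applies.

The edges from $\mathcal S$ hit the vertices of $\mathbb G^\circ$ as independent Poisson marks with means $(s+o(1))\mathsf x_v$. Whp no vertex of $\mathcal S$ sends two edges into one component, because $\sum_{\mathcal S}w_v^2\to0$ and the sums of squared masses are tight.

Combine this with the three properties of the core. Whp, the components of $G_n(p)$ with at least two marks correspond bijectively to those of $\mathbb G^\circ$ with at least two marks. Corresponding components have equally many marks, and corresponding distances differ by $2$.

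The sums of squared masses in $G_n(p)$ are tight. Indeed, in $\mathbb G^+$ the components meeting $[r]$ have expected total size $O(\sum w_x)=O(\sqrt\ell)$. The others have expected sum of squared sizes at most $n+(\sum w_x)^2=O(\ell)$.

The first part of Lemma 4.1, applied to both graphs, shows that the ranked masses of $G_n(p)$ have the limit in (R1). The second part then shows that $\mathbb E[\Phi\mid G_n]$ converges in probability to the value prescribed by (R1). ∎

### 8.3. Proof of Theorem 2.1 for $\tau<3$

By Proposition 6.1 and Corollary 5.2, the rescaled distances between fixed vertices of $\mathbb G^+$ converge to an array $\mathsf D_\lambda$. This array is also the limit of the distances in $\mathbb G(\mathbf B_K)$. By Proposition 7.3, it is the quenched limit of the rescaled distances between fixed vertices of $G_n(p)$.

It remains to locate the mass and to rank the components. Note that $\sum_xh_xx^{-\alpha}<\infty$, since $\delta<\kappa$.

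*The mass lies next to the hubs.* A fixed vertex $x$ has $(\theta_x+o_{\mathbb P}(1))b_n$ neighbors in $G_n(p)$. By (4.1), two fixed vertices have $O_{\mathbb P}(1)$ common neighbors.

Consider a vertex connected to $[r]$ that is neither in $[M]$ nor adjacent to $[M]$. The first step of its shortest path to $[r]$ goes to some $x>M$. In $\mathbb G^+$, the expected number of such paths is at most
$$\sum_{x>M}2pd_x\,g_x\le C_r\,b_n\sum_{x>M}h_xx^{-\alpha}.$$
So on the components meeting $[r]$, the counting measure divided by $b_n$ is close to $\sum_{x\le M}\theta_x\delta_x$ in Prokhorov distance, with probability close to one when $M$ is large.

*Components avoiding $[r]$ are small.* Explore a cluster of $G_n(p)$ one edge at a time. If $X_t$ of the first $t$ tested edges are open, then $e^{X_t-2pt}$ is a supermartingale. Hence whp every cluster satisfies
$$|C|\le1+2\log n+2\sum_{x\in C}pd_x.$$
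In $\mathbb G^+$ with $[r]$ removed, (4.1) gives
$$b_n^{-2}\,\mathbb E\sum_C\Big(\sum_{x\in C}pd_x\Big)^2\le C\sum_{x>r}x^{-2\alpha}+C\Big(\sum_{x>r}h_xx^{-\alpha}\Big)^2.$$
This tends to zero as $r\to\infty$.

The bounds on connection probabilities pass to $\mathsf D_\lambda$. Its class masses are therefore finite and square summable. There are infinitely many classes, because $\sum\theta_x=\infty$.

*There are no ties.* Fix distinct $i,j\le r$. Condition on $\mathbb G(\mathbf B_K)$ with $i$ removed. Vertex $i$ is joined to each remaining component $C$ independently, with probability $1-e^{-w_C}$, where $w_C=\sum_{x\in C}B_{K,ix}$.

The bound (4.1) passes to $\mathbf B_K$. It bounds the mean of $\sum w_C$ over components meeting $[r]$, and the mean of $\sum w_C^2$ over the others. Thus $\sum_Cw_C^2$ is tight, uniformly in $K$. Moreover,
$$\sum_{C\cap[M]\ne\emptyset}w_C\mathbf 1\{w_C\le1\}\ge\sum_{x\le M,\,x\ne i}Q_{ix}-\sum_Cw_C^2,$$
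and the right side tends to infinity in probability as $M\to\infty$.

For $M\le M'\le K$, count only the $\theta$-mass in $[M']$. Each component in the last display adds at least $\theta_M$ to the mass of the class of $i$ if it is joined to $i$. By the Kolmogorov–Rogozin inequality, this mass lies in any given interval of length $\theta_M/2$ with conditional probability at most $C$ divided by the square root of the left side.

When $j$ is not connected to $i$, the mass of its class is determined by the conditioning. Let $K$, then $M'$, then $M$ tend to infinity. It follows that distinct classes almost surely have distinct masses.

These three facts show that any test function of $G_n(p)$ is, up to an arbitrarily small $L^1$ error, the corresponding function of the distances and $\theta$-masses on a large finite set $[M]$. The same holds for $\mathsf D_\lambda$. Quenched convergence of these distances completes the proof. ∎

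### 8.4. Proof of Theorem 2.2(c)

It remains to prove (2.1) and the stated properties of $\Theta$. Lemma 5.3 then shows that the spaces are infinite. Take $r$ and $h$ from Proposition 6.1 with $\lambda=0$, and let $r\le M\le K$. Unless indicated, constants do not depend on $M$ or $K$.

Let $\mathbb Z_K$ be the graph of zero-length edges in $\mathbb G(\mathbf B_K)$. It has intensities $Q^K$. Let $\iota_K(x)$ be the least vertex of the component of $x$. Let $\Theta_x^K$ be the total $\phi^K$-weight of the component with least vertex $x$, or zero if there is none. Define $\Theta^{K,M}$ in the same way after removing $[M]$. Put
$$\beta_K=\|\Theta^K\|_2^2-\Lambda_K.$$

*Walk sums.* Let $u_x^M$ be the sum, over $Q^K$-walks from $x$ whose later vertices lie in $(M,K]$, of the weight times $\phi^K$ at the last vertex. The trivial walk is included. Put $S_M=\sum_{M<x\le K}\phi_x^Ku_x^M$.

Split each walk of $\mathbf B_K$ at its rank-one steps. The walks from $x$ to $y$ with interior in $(M,K]$ and at least one such step have total weight
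$$\frac{u_x^Mu_y^M}{\Lambda_K-S_M-\lambda}.$$
The uniform bound (4.1) allows reduction to pass to the limit, so $\mathbf B_K$ reduces to $\mathbf B_M$. Comparing with (6.1) as rational functions of $\lambda\le0$ gives the first statement below. Using (4.1) at $\lambda=0$ gives the second:
$$S_M=\Lambda_K-\Lambda_M,\qquad u_x^M\le u_x^r\le Ch_x.$$

*Moments.* Summing over the trees that connect the relevant vertices, we obtain
$$\mathbb E\sum_{x\le M}\Theta_x^K\le C_M,\qquad\mathbb E\|\Theta^{K,M}\|_3^3\le\sum_{x>M}(u_x^M)^3\le CM^{-1/2+3\delta},\qquad\mathbb E\|\Theta^{K,M}\|_4^4\le C.\tag{8.3}$$

Let $Y_M=\|\Theta^{K,M}\|_2^2$. Counting walks gives $\mathbb EY_M\le S_M$. This count has two sources of excess.

- Walks with a repeated vertex contribute at most $\sum_x(u_x^M)^2h_x^2\le C$.
- If two vertices are joined by several paths, each of these paths has two vertices joined by an edge-disjoint detour. Such paths contribute at most $\sum_{x,y}u_x^M(h_xh_y)^2u_y^M\le C$.

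Thus $|\mathbb EY_M-S_M|\le C$.

Given one component, the rest is a Poisson graph on fewer vertices, so its expected sum of squared weights is at most $\mathbb EY_M$. Hence $\operatorname{Var}Y_M\le\mathbb E\|\Theta^{K,M}\|_4^4$. We conclude that
$$\mathbb E(Y_M-\Lambda_K+\Lambda_M)^2\le C.\tag{8.4}$$

*Passing to the limit.* For $x>M$ we have $\Theta_x^K\le\Theta_x^{K,M}$. Similarly $\Theta_x^{K,M}\le\Theta_x^{K,M'}$ for $x>M'\ge M$. So (8.3) makes $\Theta^K$ and each $\Theta^{K,M}$ tight in $\ell^3$. Also
$$Y_r\le\|\Theta^K\|_2^2\le Y_r+\Big(\sum_{x\le r}\Theta_x^K\Big)^2,$$
so $\beta_K$ is tight by (8.4). Choose a subsequence along which $(\iota_K,\Theta^K,\beta_K,(\Theta^{K,M})_M)$ converges in law to $(\iota,\Theta,\beta,(\Theta^{\infty,M})_M)$. None of these objects involves $\lambda$.

For $M'\ge M$, both $\sum_{x\le M'}(\Theta_x^K)^2$ and $\sum_{x\le M'}(\Theta_x^{K,M})^2$ are at least $Y_M-Y_{M'}$. By (8.4), this difference is $\Lambda_{M'}-\Lambda_M$ up to an error bounded in $L^2$. Since $\Lambda_{M'}\to\infty$, almost surely neither $\Theta$ nor $\Theta^{\infty,M}$ is in $\ell^2$.

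*Positivity.* Fix $i\le M$ and write $\Theta'=\Theta^{\infty,M}$. By (8.3) and $\delta<(1-\alpha)/6$, we have $\sum_xx^{\alpha/2}(\Theta_x')^3<\infty$ almost surely. Hölder's inequality gives
$$\infty=\sum_x(\Theta_x')^2\le\Big(\sum_xx^{\alpha/2}(\Theta_x')^3\Big)^{2/3}\Big(\sum_{x:\,\Theta_x'>0}x^{-\alpha}\Big)^{1/3}.$$
Hence $\sum_{x:\,\Theta_x'>0}Q_{ix}=\infty$.

In $\mathbb Z_K$, vertex $i$ is joined to each $x>M$ with probability at least $1-e^{-Q_{ix}}$, independently over $x$ and independently of $\Theta^{K,M}$. In the limit, $\Theta_{\iota(i)}$ therefore stochastically dominates $\sum_x\Theta_x'\epsilon_x$, where the $\epsilon_x$ are independent Bernoulli variables with these means. By Borel–Cantelli, $\Theta_{\iota(i)}>0$ almost surely. By construction, $\Theta$ vanishes outside $\iota(\mathbb N)$.

*Identification.* Fix any $\lambda$. By Skorokhod's representation, assume that the convergence above is almost sure. Contract the zero-length edges of $\mathbb G(\mathbf B_K)$. The result is the Poisson graph with intensities $\Theta_x^K\Theta_y^Ke^{-(\Lambda_K-\lambda)t}dt$. By (4.3), its Green function outside $[M]$ is
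$$\Theta_x^K\Theta_y^K\exp\Big(-\Big(\sum_{v\le M}(\Theta_v^K)^2-\beta_K-\lambda\Big)t\Big)dt.$$
For large $M$, this satisfies (4.1) with $h=\Theta^K$. On $[M]$ it converges to the network $\mathbf R_M$ with parameters $\Theta$ and $\lambda+\beta$. Corollary 5.2 now gives (2.1). ∎
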